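\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\FO}{\textnormal{\textsc{fo}}}
\newcommand{\MSO}{\textnormal{\textsc{mso}}}
\newcommand{\oiFO}{\textnormal{{\small\textless}-inv-}\FO}
\newcommand{\fin}{\textup{Fin}}
\newcommand{\nexp}[1]{#1\textnormal{-\textsc{exp}}}
\newcommand{\size}[1]{\|#1\|}
\newcommand{\AS}{\mathfrak{A}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\qr}{qr}
\DeclareMathOperator{\qad}{qad}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\red}{red}

\begin{document}

\title{Order-Invariant First-Order Logic on\\
  Depth-Bounded Structures: A Proof by Pruning}
\author{Claude}
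\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Eickmeyer, Elberfeld, and Harwath proved that, on structures of tree-depth at
  most $d$, every order-invariant first-order (FO) sentence is equivalent to an
  FO sentence whose size is $d$-fold exponential in the original quantifier
  rank and whose quantifier alternation depth is at most $3d$. We give a short
  proof of this theorem, with $2d+1$ in place of $3d$. It needs no canonical
  orders and no composition of logical types. One Ehrenfeucht--Fra\"iss\'e game
  shows that repeated subtrees of an elimination tree can be deleted, and one
  recursive formula describes the tree that remains.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Two logics can be compared by their \emph{expressivity}, that is, by the
properties they define, and by their \emph{succinctness}, that is, by the length
of the definitions. Both comparisons are of interest for first-order logic
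(\FO{}) and its \emph{order-invariant} extension (\oiFO{}). A sentence of the
latter may consult a linear order, just as a database query may consult the
order in which records are stored, but its truth value must be the same for all
orders. On finite structures in general this adds expressive power,
cf.~\cite{Schweikardt2013}. On trees it does not~\cite{BenediktSegoufin2009}.

Eickmeyer, Elberfeld, and Harwath~\cite{EEH2017} showed that the order is also
dispensable on structures of bounded tree-depth, and they bounded the size and
the quantifier alternation depth of the resulting \FO-sentence. The present
paper gives a simpler proof of their main theorem, including both bounds
(Theorem~\ref{thm:main}). Figure~\ref{fig:results} compares the two proofs.

\begin{figure}[t]
  \centering
  \begin{tabular}{lll}
    \toprule
    & proof in \cite{EEH2017} & this paper\\
    \midrule
    linear order & canonical, defined recursively & chosen anew for each deletion\\
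    tree-depth roots & defined in \FO{}, of minimal type & arbitrary\\
    $\size{\psi}$ & $\nexp{d}(q)$ & $\nexp{d}(q)$\\
    $\qad(\psi)$ & at most $3d$ & at most $2d+1$\\
    \bottomrule
  \end{tabular}
  \caption{Two ways of turning an \oiFO-sentence of quantifier rank $q$ into an
    \FO-sentence $\psi$ for structures of tree-depth at most $d$.}
  \label{fig:results}
\end{figure}

The equality of expressive power alone can also be reached through monadic
second-order logic (\MSO{}), which contains \oiFO{} on graphs of bounded
tree-width~\cite{EFG2016} and collapses to \FO{} on graphs of bounded
tree-depth~\cite{EGT2012,GH2015}. That route uses heavier tools and does not
supply the two bounds. A recent extension of the equality to bounded
shrub-depth~\cite{Aoki2026} takes the theorem of~\cite{EEH2017} as an input. We
know of no earlier proof of the bounds other than that of~\cite{EEH2017}.

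\paragraph{Proof techniques}
The proof in~\cite{EEH2017} equips each structure with canonical orders, called
$q$-orders, which are built by selecting roots of minimal logical type and
sorting components by type. It shows that all $q$-orders of a structure have the
same type, and then defines this type in \FO{}. This takes a composition lemma,
a first-order definition of tree-depth roots, an extension of the signature at
each level, and separate constructions for connected and disconnected
structures.

Two observations let us do without these steps. First, no single order has to
serve the whole argument. We shrink a structure by deleting one repeated subtree
of an elimination tree at a time, and invariance lets us pick a convenient order
for each deletion. Second, the outcome need not be unique. Different elimination
trees of a structure may shrink to different trees, but each of them gives the
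correct truth value. A formula can therefore guess the roots, and never has to
compare them.

The reduction of trees, the count of reduced trees, and the plan of expressing
in \FO{} that some decomposition reduces to a given tree are due to Gajarsk\'y
and Hlin\v{e}n\'y~\cite[Sections~3 and~5]{GH2015}, who used them for \MSO{}
without an order. Their method was considered in~\cite{EEH2017} and judged
ill-suited to orders and to tight size bounds. Our contribution is to show that
it handles both: Lemma~\ref{lem:pruning} makes the reduction work for \oiFO{},
and Lemma~\ref{lem:formula} carries out their plan with a formula from which
both bounds can be read off. The device of placing similar parts next to each
other and playing a game on their indices comes
from~\cite{BenediktSegoufin2009}, and is also used
in~\cite[Lemma~11]{EEH2017}.

\paragraph{Organisation of this paper}
Section~\ref{sec:background} fixes notation and recalls how trees encode
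structures. Section~\ref{sec:oifo} states and proves the theorem, and
Section~\ref{sec:conclusion} collects some by-products of the proof.

\section{Background}
\label{sec:background}

The definitions of the logics and of the complexity measures below agree with
those of~\cite{EEH2017}.

\paragraph{General notation}
We write $[n]:=\{1,\dots,n\}$. Let $\exp_0(n):=n$ and
$\exp_{h+1}(n):=2^{\exp_h(n)}$. A function $f$ belongs to $\nexp{h}$ if there is
a $c$ with $f(n)\leq\exp_h(n^c)$ for all $n>c$. These classes grow with $h$,
contain the polynomials, and are closed under sums and products. If
$f\in\nexp{h}$, then $2^f\in\nexp{(h+1)}$.

\paragraph{Logic}
Signatures $\sigma$ are finite and relational. Structures $\AS$ are finite, and
their universes $A$ may be empty. The \emph{atomic type} of a tuple
$\bar a\in A^k$ is the set of atomic $\sigma$-formulae in $x_1,\dots,x_k$ that
it satisfies. The size and the quantifier rank of a formula $\phi$ are denoted
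by $\size{\phi}$ and $\qr(\phi)$. Its \emph{quantifier alternation depth}
$\qad(\phi)$ is the largest number of changes between $\exists$ and $\forall$
along a branch of the syntax tree of its negation normal form. Empty
conjunctions are true and empty disjunctions are false.

A sentence $\phi\in\FO[\sigma\cup\{\leq\}]$ belongs to $\oiFO[\sigma]$ if, for
each $\sigma$-structure $\AS$, the truth value of $\phi$ in $(\AS,\preceq)$ is
the same for all linear orders $\preceq$ on $A$. We write
$\AS\models_\leq\phi$ if this value is true.

We use two textbook facts about the $q$-round Ehrenfeucht--Fra\"iss\'e
game~\cite[Chapter~3]{Libkin2004}. If Duplicator wins it on two structures, then
they satisfy the same \FO-sentences of quantifier rank at most~$q$. And she wins
it on any two finite linear orders with at least $2^q$ elements each.

\paragraph{Tree-depth}
Two distinct elements of $\AS$ are \emph{adjacent} if some tuple in a relation
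of $\AS$ contains both. This defines the \emph{Gaifman graph} of $\AS$. The
\emph{components} of a set $X\subseteq A$ are the vertex sets of the connected
components of the subgraph induced on $X$. Tree-depth is given by recursion:
$\td(X)\leq0$ iff $X$ is empty, and $\td(X)\leq h+1$ iff every component $C$ of
$X$ has an element $b$ with $\td(C\setminus\{b\})\leq h$. The class of
$\sigma$-structures with $\td(A)\leq d$ is $\fin_{\sigma,d}$. Their Gaifman
graphs have no path with $2^d$ vertices. This follows by induction, since
removing a vertex from such a path leaves a path with $2^{d-1}$ vertices.

\paragraph{Encoding structures by trees}
By a \emph{tree} we mean a finite rooted tree in which every node is labelled by
a set of atomic $\sigma$-formulae. Children are unordered, and isomorphisms
preserve the root and the labels. The \emph{limbs} of a node are the subtrees
rooted at its children. We write $|v|$ for the distance of a node $v$ from the
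root. The \emph{height} of the tree is the maximum of these distances.

Every tree $T$ encodes a $\sigma$-structure $\str(T)$ whose elements are the
nodes other than the root. A tuple $(v_1,\dots,v_r)$ belongs to the relation $R$
iff its entries lie on one path from the root and the label of the deepest entry
contains $R(x_{|v_1|},\dots,x_{|v_r|})$. Thus isomorphisms of trees are
isomorphisms of the encoded structures, and deleting a limb yields an induced
substructure.

Conversely, given $\AS$, we assign a set $X_{\bar a}\subseteq A$ to each tuple
$\bar a$. For the empty tuple it is $A$. If $b$ lies in a component $C$ of
$X_{\bar a}$, then $X_{\bar ab}:=C\setminus\{b\}$. If $b\notin X_{\bar a}$, then
$X_{\bar ab}:=\emptyset$.

\begin{definition}[Elimination tree]
  An \emph{elimination tree at $\bar a$} has a root labelled by the atomic type
  of $\bar a$. For each component $C$ of $X_{\bar a}$, the root has one child,
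  an arbitrary element $b\in C$, and the subtree rooted at $b$ is an elimination
  tree at $\bar ab$. An \emph{elimination tree of $\AS$} is one at the empty
  tuple.
\end{definition}

By the definition of tree-depth, each $\AS\in\fin_{\sigma,d}$ has an elimination
tree of height at most $d$.

\begin{lemma}
  \label{lem:encoding}
  If $T$ is an elimination tree of $\AS$, then $\str(T)=\AS$.
\end{lemma}
\begin{proof}
  By induction on $|X_{\bar a}|$, the non-root nodes of an elimination tree at
  $\bar a$ are the elements of $X_{\bar a}$, and of two adjacent such elements
  one is an ancestor of the other. Indeed, they lie in one component, so either
  one of them is the element $b$ chosen there or both lie in $X_{\bar ab}$.
  Hence the entries of any tuple in a relation of $\AS$ lie on one path from the
  root of $T$. Each node is labelled by the atomic type of the sequence of
  elements on the path down to it, so the labels record exactly these tuples.
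\end{proof}

\section{Order-invariant first-order logic}
\label{sec:oifo}

Since $2d+1\leq3d$ for all $d\geq1$, the following statement
contains~\cite[Theorem~4]{EEH2017}.

\begin{theorem}
  \label{thm:main}
  Let $d\geq1$ and let $\sigma$ be a signature. Every sentence
  $\phi\in\oiFO[\sigma]$ is equivalent on $\fin_{\sigma,d}$ to a sentence
  $\psi\in\FO[\sigma]$ with $\size{\psi}\in\nexp{d}(\qr(\phi))$ and
  $\qad(\psi)\leq2d+1$.
\end{theorem}

We fix $d$, $\sigma$, and $\phi$, and let $q:=\qr(\phi)$ and $t:=2^q$. Constants
depend on $d$ and $\sigma$ only.

\begin{definition}[Reduct]
  The \emph{reduct} $\red(T)$ of a tree $T$ is obtained as follows. First
  replace each limb of the root by its reduct. Then, from each isomorphism class
  that has more than $t$ members among these limbs, delete all but $t$.
\end{definition}

The reduct is well-defined up to isomorphism, and we identify isomorphic
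reducts. The proof consists of two facts about it:
\begin{enumerate}
\item Passing to the reduct preserves the truth value of $\phi$
  (Lemma~\ref{lem:pruning}).
\item A small \FO-sentence can say that some elimination tree has a given reduct
  (Lemma~\ref{lem:formula}).
\end{enumerate}

\subsection{Handling the order}

\begin{lemma}[Pruning Lemma]
  \label{lem:pruning}
  For every tree $T$, we have $\str(T)\models_\leq\phi$ iff
  $\str(\red(T))\models_\leq\phi$.
\end{lemma}
\begin{proof}
  The reduct arises by a sequence of steps, each of which deletes one of $t+1$
  isomorphic limbs of some node. So it suffices to compare $T$ with the result
  $T'$ of one such step. Using isomorphisms between the $t+1$ limbs, we name
  their nodes $(i,u)$, where $i\in[t+1]$ is the number of the limb and $u$
  ranges over a common set $U$. Let $t+1$ be the number of the deleted limb, and
  let $Y$ be the set of elements of $\str(T)$ outside these $t+1$ limbs.

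  Fix any linear orders on $Y$ and $U$. Order $\str(T)$ by putting $Y$ first and
  then the pairs $(i,u)$ lexicographically, and restrict this order to
  $\str(T')$. As $\phi$ is order-invariant, it is enough to show that Duplicator
  wins the $q$-round game on these two ordered structures.

  She answers an element of $Y$ by the same element. She answers $(i,u)$ by
  $(j,u)$, where $j$ is the answer to $i$ in a winning strategy for the
  $q$-round game on the linear orders $[t+1]$ and $[t]$. This preserves equality
  and order. At the end, the correspondence between the played indices is
  injective, so it extends to a permutation $\pi$ of $[t+1]$. The map that fixes
  all other nodes and sends each $(i,u)$ to $(\pi(i),u)$ is an automorphism of
  $T$, and hence of $\str(T)$. It takes the elements played in $\str(T)$ to
  those played in the induced substructure $\str(T')$. So the relations of
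  $\sigma$ are preserved as well.
\end{proof}

\subsection{Handling the decomposition}

We first list the possible reducts. Let $\RR_{d+1}:=\emptyset$. For
$k=d,\dots,0$, let $\RR_k$ be the set of all trees, up to isomorphism, whose
root is labelled by a set of atomic formulae in $x_1,\dots,x_k$ and has only
limbs from $\RR_{k+1}$, each at most $t$ times. By downward induction, $\RR_k$
contains the reduct of every elimination tree at a $k$-tuple that has height at
most $d-k$.

Next we need to speak about components, which we do by short paths as
in~\cite{EEH2017}. Let $\eta(u,v)$ be an existential formula saying that $u$ and
$v$ are equal or adjacent. For $0\leq k\leq d$ and $\bar x=(x_1,\dots,x_k)$, let
\begin{align*}
  \rho_0(z) &:= (z=z),\\
  \gamma_k(\bar x,y,z) &:= \exists u_1\dots\exists u_{2^d}\,
    \Big(u_1=y\land u_{2^d}=z\land\bigwedge_{i\leq2^d}\rho_k(\bar x,u_i)
    \land\bigwedge_{i<2^d}\eta(u_i,u_{i+1})\Big),\\
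  \rho_{k+1}(\bar x,y,z) &:= \gamma_k(\bar x,y,z)\land z\neq y.
\end{align*}
These formulae are existential and of constant size. In a structure from
$\fin_{\sigma,d}$, paths have fewer than $2^d$ vertices. So, by induction on
$k$, the formula $\rho_k(\bar a,z)$ defines $X_{\bar a}$, and
$\gamma_k(\bar a,y,z)$ says that $y$ and $z$ lie in the same component of
$X_{\bar a}$.

\begin{lemma}
  \label{lem:formula}
  For $0\leq k\leq d$ and $S\in\RR_k$, there is an $\FO[\sigma]$-formula
  $\delta_{k,S}(\bar x)$ such that, for all $\AS\in\fin_{\sigma,d}$ and
  $\bar a\in A^k$,
  \[
    \AS\models\delta_{k,S}(\bar a)
    \quad\text{iff}\quad
    \text{some elimination tree at $\bar a$ has reduct $S$.}
  \]
  Moreover, $\size{\delta_{k,S}}$ and $|\RR_k|$ are bounded by a function in
  $\nexp{(d-k)}(q)$, and $\qad(\delta_{k,S})\leq2(d-k)+1$.
\end{lemma}
\begin{proof}
  We use downward induction on $k$. Let $\alpha(\bar x)$ be the quantifier-free
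  formula saying that the atomic type of $\bar x$ is the label of the root of
  $S$. Let $S_1,\dots,S_m$ be the limbs of this root, listed with repetitions,
  and let $F$ be the set of those $i$ for which $S_i$ occurs $t$ times in the
  list. If $k=d$, then $m=0$.

  By the definition of reducts, a tree has reduct $S$ iff its root has the same
  label as that of $S$ and has $m$ distinct limbs with reducts $S_1,\dots,S_m$,
  while every further limb of the root has a reduct $S_i$ with $i\in F$. In an
  elimination tree at $\bar a$, the limbs of the root correspond to the
  components of $X_{\bar a}$, and they can be chosen independently of each
  other. By induction, a component admits a limb with reduct $S_i$ iff it
  contains an element $b$ with $\AS\models\delta_{k+1,S_i}(\bar a,b)$. Hence the
  following formula is as required:
  \begin{align*}
    \delta_{k,S}(\bar x):={}&\alpha(\bar x)\land\exists y_1\dots\exists y_m\,
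    \bigg(\bigwedge_{i\in[m]}
      \big(\rho_k(\bar x,y_i)\land\delta_{k+1,S_i}(\bar x,y_i)\big)
      \land\bigwedge_{i<j}\lnot\gamma_k(\bar x,y_i,y_j)\\
    &\land\forall z\,\Big(\lnot\rho_k(\bar x,z)
      \lor\bigvee_{i\in[m]}\gamma_k(\bar x,y_i,z)
      \lor\bigvee_{i\in F}\exists y\,
        \big(\gamma_k(\bar x,y,z)\land\delta_{k+1,S_i}(\bar x,y)\big)\Big)\bigg).
  \end{align*}
  Its first line picks the $m$ distinct components, and its second line deals
  with all the others.

  Regarding alternations, we claim that the quantifiers on every branch of the
  negation normal form spell a word in $(\exists^*\forall^*)^{d-k+1}$. For $k=d$
  the formula is $\alpha(\bar x)\land\forall z\,\lnot\rho_d(\bar x,z)$, which is
  universal. For $k<d$, the formulae $\delta_{k+1,S_i}$ occur only positively.
  So each branch spells a word in $\exists^*\forall^*\exists^*$, possibly
  followed by a word of some $\delta_{k+1,S_i}$. The latter lies in
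  $(\exists^*\forall^*)^{d-k}$, and $d-k\geq1$, so the claim follows. It leaves
  room for at most $2(d-k)+1$ alternations.

  Regarding size, let $n_k:=|\RR_k|$ and let $s_k$ be the largest size of a
  formula $\delta_{k,S}$. Both $n_d$ and $s_d$ are bounded by a constant. For
  $k<d$, a tree in $\RR_k$ is determined by the label of its root and by a
  multiplicity in $\{0,\dots,t\}$ for each member of $\RR_{k+1}$. In particular,
  $m\leq t\,n_{k+1}$. The displayed formula consists of at most $2m$ formulae
  $\delta_{k+1,S_i}$ and $O((m+1)^2)$ further symbols. Thus, for a constant $c$,
  \[
    n_k\leq c\,(t+1)^{n_{k+1}}\leq c\,2^{(q+1)\,n_{k+1}}
    \qquad\text{and}\qquad
    s_k\leq c\,(2^q\,n_{k+1})^2\,s_{k+1}.
  \]
  Since $n_{k+1},s_{k+1}\in\nexp{(d-k-1)}(q)$ and $d-k\geq1$, we obtain
  $n_k,s_k\in\nexp{(d-k)}(q)$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
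  Let
  \[
    \psi:=\bigvee\big\{\delta_{0,S}\ \big|\ S\in\RR_0
      \text{ and }\str(S)\models_\leq\phi\big\}.
  \]
  By Lemma~\ref{lem:formula}, we have $\size{\psi}\in\nexp{d}(q)$ and
  $\qad(\psi)\leq2d+1$.

  Let $\AS\in\fin_{\sigma,d}$. By Lemmas~\ref{lem:encoding}
  and~\ref{lem:pruning}, every elimination tree $T$ of $\AS$ satisfies
  \begin{equation}
    \label{eq:every}
    \AS\models_\leq\phi
    \quad\text{iff}\quad
    \str(\red(T))\models_\leq\phi.
  \end{equation}
  If $\AS\models_\leq\phi$, choose $T$ of height at most $d$ and let
  $S:=\red(T)\in\RR_0$. Then $\delta_{0,S}$ is a disjunct of $\psi$
  by~\eqref{eq:every}, and it holds in $\AS$ by Lemma~\ref{lem:formula}.
  Conversely, suppose that $\AS$ satisfies a disjunct $\delta_{0,S}$ of $\psi$.
  By Lemma~\ref{lem:formula}, some elimination tree of $\AS$ has reduct $S$.
  As $\str(S)\models_\leq\phi$, we get $\AS\models_\leq\phi$
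  from~\eqref{eq:every}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived the succinct translation of~\cite{EEH2017} from one game and one
recursive formula. The translation is effective: the formulae $\delta_{0,S}$
depend only on $\sigma$, $d$, and $q$, and the disjuncts of $\psi$ are selected
by evaluating $\phi$, under any order, on the finitely many structures
$\str(S)$. The proof applies invariance only to structures encoded by trees of
height at most $d$ (a tree and its reduct have the same height). So it suffices
that $\phi$ is order-invariant on $\fin_{\sigma,d}$.

We have made no attempt to minimise the number of alternations. The question
raised in~\cite{EEH2017}, whether the translation admits a matching lower bound
in terms of the size of $\phi$, is not addressed here.

\end{document}
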